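# A short proof of Bolotnikov's theorem on the degenerate matrix Hamburger moment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolotnikov described all solutions of the truncated matrix Hamburger moment problem with singular Hankel matrix $K$ by a linear fractional transformation. His proof depends on a specially constructed pseudoinverse of $K$. We give a short proof in which one identity and a dimension count carry Potapov's inequality from a generic point $z$ to $z=0$, where it is solved by inspection. The proof shows that the description holds for every $K\ge0$ and every generalized inverse of $K$. We quote only Nevanlinna's integral representation and Stieltjes inversion.

## 1. The theorem

Let $s_0,\dots,s_{2n}$ be Hermitian $m\times m$ matrices with $K=K_n=(s_{j+k})_{j,k=0}^n\ge0$. A *solution* of the moment problem is a positive semidefinite matrix measure $\sigma$ on $\mathbb R$ such that
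$$\int x^k\,d\sigma=s_k\quad(0\le k<2n),\qquad \int x^{2n}\,d\sigma\le s_{2n}.$$
Let $\mathcal R(K)$ be the set of Stieltjes transforms $w(z)=\int (x-z)^{-1}d\sigma(x)$, $z\in\mathbb C_+$, of all solutions.

Let $F(f_0,\dots,f_n)=(0,f_0,\dots,f_{n-1})$ be the block shift on $(\mathbb C^m)^{n+1}$, and let $P$ be the orthogonal projection onto $\ker K$. Put
$$U=\operatorname{col}(I,0,\dots,0),\qquad M=\operatorname{col}(0,s_0,\dots,s_{n-1}),\qquad J=\begin{pmatrix}0&iI\\-iI&0\end{pmatrix}.$$
The class $\mathbf W$ consists of the meromorphic $2m\times2m$ functions $A$ with $AJA^*=J$ on $\mathbb R$ and $AJA^*\ge J$ on $\mathbb C_+$.

"For generic $z$" means for all $z\in\mathbb C_+$ outside a set with no accumulation point in $\mathbb C_+$. A *Nevanlinna pair* $\{p,q\}$ of size $m$ consists of two meromorphic $m\times m$ functions on $\mathbb C_+$ such that $X=\binom pq$ satisfies $\operatorname{rank}X(z)=m$ and $X(z)^*JX(z)\ge0$ for generic $z$. The pairs $X$ and $X\Omega$ are *equivalent* if $\Omega$ is meromorphic and $\det\Omega\not\equiv0$.

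**Theorem.** *Let $K\ge0$, let $G$ be any matrix with $KGK=K$, and put*
$$\Theta(z)=I+z\binom{M^*}{-U^*}(I-zF^*)^{-1}G\,(U,M),\qquad \nu=\operatorname{rank}\big((I,is_0,\dots,is_{n-1})P\big).$$
*There is a $J$-unitary matrix $\Psi$, depending only on $K$, such that $A=\Theta\Psi=(a_{jk})_{j,k=1}^2$ has the following properties.*

**(a)** *$\mathcal R(K)$ is exactly the set of functions*
$$w=(a_{11}p+a_{12}q)(a_{21}p+a_{22}q)^{-1},\tag{1}$$
*where*
$$p=\begin{pmatrix}0_\nu&0\\0&\tilde p\end{pmatrix},\qquad q=\begin{pmatrix}I_\nu&0\\0&\tilde q\end{pmatrix}\tag{2}$$
*and $\{\tilde p,\tilde q\}$ is a Nevanlinna pair of size $m-\nu$. For every such pair, $\det(a_{21}p+a_{22}q)\not\equiv0$.*

**(b)** *Two pairs give the same $w$ if and only if they are equivalent.*

**(c)** *Suppose that*
$$(s_{n+1},\dots,s_{2n})f=0\quad\text{for all } f\in\ker K_{n-1}.\tag{E}$$
*Then there is a matrix $Q$ with $\operatorname{rank}K$ rows such that*
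$$QKQ^*>0,\qquad QF=NQ\ \text{ for some matrix }N.\tag{3}$$
*For every such $Q$, the matrix $G=Q^*(QKQ^*)^{-1}Q$ satisfies $KGK=K$, and the corresponding $A$ belongs to $\mathbf W$.*

Blocks of size zero are omitted, and (E) is vacuous when $n=0$.

Bolotnikov's main theorem [1, Theorem 4.6] is the case in which (E) holds and $G$ is chosen as in (c). Condition (E) is his hypothesis $K\in\widetilde{\mathcal H}_{m,n}$.

### Previous proofs

The case $K>0$ is due to Kovalishina [2], who used Potapov's fundamental matrix inequality. Bolotnikov [1] treated singular $K$ by adapting Dubovoj's method for the Schur problem [3]. His proof has four stages.

1. It constructs $Q$ by an induction on Schur complements of Hankel matrices.
2. It uses (3) to compute the $J$-forms of $\Theta$, $\Theta^*$ and $\Theta^{-1}$.
3. It quotes Kovalishina's criterion and splits it into an inequality and an identity. The inequality is solved by a quoted theorem on the class $\mathbf W$.
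4. It selects the solutions that also satisfy the identity, and normalizes them using an extension theorem for $J$-isometries.

Data violating (E) must first be replaced by equivalent data satisfying it. The original proof of this reduction was incorrect. A complete proof was given in [4, Theorem 7.3]; see also [5].

Other parametrizations come from Schur-type algorithms, which proceed by recursion on $n$. These are due to Chen and Hu [6], to Fritzsche, Kirstein and Mädler [7], and to the last three authors with Kley (see [8]). There are also operator approaches, through an abstract interpolation problem (Derkach [9]) and through generalized resolvents (Zagorodnyuk [10]).

### What is new

The new step is Lemma 1. It proves (a) and (b) without $Q$, without (E), without the $J$-properties of $\Theta$, and without a Schur algorithm or operator extension theory. It also handles Bolotnikov's inequality and identity together.

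To my knowledge, the validity of (a) and (b) for arbitrary $G$, and for unmodified data violating (E), is new. For instance, $G$ may always be the Moore–Penrose inverse. In [1, §3] the $J$-properties of $\Theta$ are called essential for the description. The example in Section 7 shows that the description can hold when they fail.

Lemma 3 and part (c) are known results. I include short proofs so that no part of the work is left to a citation. Only two classical facts are quoted.

**(N)** *Nevanlinna's representation.* Let $v$ be a holomorphic matrix function on $\mathbb C_+$ with $\operatorname{Im}v\ge0$ and $\sup_{t\ge1}t\|v(it)\|<\infty$. Then $v$ is the Stieltjes transform of a finite positive semidefinite measure $\tau$, and $\tau(\mathbb R)=\lim_{t\to\infty}(-it)v(it)$. See [11, Chapter 3] and, for the matrix form, [12, §3].

**(S)** *Stieltjes inversion.* A locally finite complex measure $\mu$ with $\int(1+x^2)^{-1}d|\mu|<\infty$ is zero if $\int\operatorname{Im}\frac1{x-z}\,d\mu(x)=0$ for all $z\in\mathbb C_+$.

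## 2. Transport to the origin

Write $C=(U,M)$, and $[u]=u^*Ju$ for $u\in\mathbb C^{2m}$. Since $K$ is Hankel, comparison of blocks gives $KF^*-FK=UM^*-MU^*$. Thus
$$CJC^*=i(KF^*-FK),\qquad \Theta(z)=I-izJC^*(I-zF^*)^{-1}GC.\tag{4}$$

For $z\in\mathbb C$, let $Y_z$ be the space of all $u\in\mathbb C^{2m}$ such that
$$Cu=(I-zF)Kf\quad\text{for some }f.$$
For such $u$, put
$$[u]_z=[u]-2\operatorname{Im}z\cdot f^*Kf.$$
This is well defined, because $u$ determines $Kf$ and $Kf$ determines $f^*Kf$. Define the cone
$$\Gamma_z=\{u\in Y_z:\ [u]_z\ge0\}.$$

For later use, note that
$$z\in\mathbb C_+\ \text{ and }\ u=\tbinom h0\in\Gamma_z\quad\Longrightarrow\quad h=0.\tag{5}$$
Indeed, $[u]=0$ forces $f^*Kf=0$. Hence $Kf=0$ and $Uh=Cu=0$.

**Lemma 1.** *For all but finitely many $z$, the matrix $\Theta(z)$ is invertible and $\Theta(z)\Gamma_0=\Gamma_z$.*

*Proof.* Let $y\in Y_0$. Then $Cy\in\operatorname{ran}K$, so $KGCy=Cy$. Put
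$$f=(I-zF^*)^{-1}GCy,\qquad u=\Theta(z)y=y-izJC^*f.$$
Then $Cy=K(I-zF^*)f$, and (4) gives
$$Cu=Cy+z(KF^*-FK)f=(I-zF)Kf.$$
So $u\in Y_z$. Moreover, $(u-y)^*J=i\bar zf^*C$ and $FK+KF^*$ is Hermitian, so
$$\begin{aligned}[u]-[y]&=\operatorname{Re}\,(u-y)^*J(u+y)\\&=\operatorname{Re}\,\Big(i\bar z\,f^*\big(2K-z(FK+KF^*)\big)f\Big)=2\operatorname{Im}z\cdot f^*Kf.\end{aligned}$$
Thus $\Theta(z)$ maps $Y_0$ into $Y_z$, and $[\Theta(z)y]_z=[y]_0$.

Now count dimensions. The space $Y_z$ is the kernel of the matrix polynomial $P(I-zF)^{-1}C$. A minor that is nonzero at $0$ has only finitely many zeros, so $\dim Y_z\le\dim Y_0$ for all but finitely many $z$. Since $\Theta$ is a polynomial with $\Theta(0)=I$, it is invertible for all but finitely many $z$. Outside these two finite sets, $\Theta(z)$ maps $Y_0$ onto $Y_z$, and hence $\Gamma_0$ onto $\Gamma_z$. ∎

## 3. The cone at the origin

For $u=\binom{u'}{u''}$ with $u',u''\in\mathbb C^m$, put $u^\pm=u'\pm iu''$. Then
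$$|u^\pm|^2=|u|^2\pm[u].\tag{6}$$
Let
$$\Gamma=\{y\in\mathbb C^{2m}:\ y_1=\dots=y_\nu=0,\ [y]\ge0\}.$$

**Lemma 2.** *There is a $J$-unitary matrix $\Psi$ with $\Psi\Gamma=\Gamma_0$.*

*Proof.* We have $Y_0=Z^\perp$, where $Z=\operatorname{ran}C^*P$. By (4), $PCJC^*P=0$, so $[u]=0$ on $Z$. By (6), both maps $u\mapsto u^\pm$ are isometric on $Z$. In particular,
$$\dim Z=\operatorname{rank}\big((U^*+iM^*)P\big)=\nu.$$

Take an orthonormal basis $u_1,\dots,u_\nu$ of $Z$, and unitary $m\times m$ matrices $V_\pm$ whose first columns are $u_1^\pm,\dots,u_\nu^\pm$. Define $\Psi$ by $(\Psi y)^\pm=V_\pm y^\pm$. By (6), $\Psi$ preserves both $|y|$ and $[y]$. It sends the first $\nu$ standard basis vectors to $u_1,\dots,u_\nu$, so it maps $\{y_1=\dots=y_\nu=0\}$ onto $Z^\perp$. ∎

## 4. Potapov's criterion

The next lemma is the fundamental matrix inequality of [2], expressed through the cones $\Gamma_z$. Its sufficiency part uses the idea of the transformed inequality (see Katsnelson [13]). Here the transformation is just a change of vectors in a Gram matrix.

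**Lemma 3.** *A meromorphic $m\times m$ function $w$ on $\mathbb C_+$ belongs to $\mathcal R(K)$ if and only if $\operatorname{ran}\binom{w(z)}I\subset\Gamma_z$ for generic $z$.*

*Proof.* Fix $z\in\mathbb C_+$ that is not a pole of $w$. The functions
$$1,\ x,\ \dots,\ x^{2n},\ (x-z)^{-1},\ (x-\bar z)^{-1}$$
of $x\in\mathbb R$ are linearly independent. Let $L_z$ be the linear map on their span that sends them to $s_0,\dots,s_{2n},w(z),w(z)^*$. Then $L_z(\bar\varphi)=L_z(\varphi)^*$. The functions $w_k(z)=L_z\big(x^k/(x-z)\big)$ satisfy
$$w_0=w,\qquad w_{k+1}=zw_k+s_k\quad(0\le k<2n),\tag{7}$$
so they are meromorphic.

Let $\varphi_0,\dots,\varphi_{n+1}$ be the functions $1,x,\dots,x^n,(x-z)^{-1}$. Their Gram matrix is
$$H(z)=\big(L_z(\bar\varphi_j\varphi_k)\big)=\begin{pmatrix}K&b\\b^*&\operatorname{Im}w/\operatorname{Im}z\end{pmatrix},$$
where $b=\operatorname{col}(w_0,\dots,w_n)=(I-zF)^{-1}C\binom wI$ by (7).

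Fix $h\in\mathbb C^m$ and put $u=\binom{w(z)h}h$. As a function of $g$, the form $\binom gh^*H(z)\binom gh$ is unbounded below unless $bh=Kf$ for some $f$, that is, unless $u\in Y_z$. In that case it equals
$$(g+f)^*K(g+f)+\frac{[u]_z}{2\operatorname{Im}z}.$$
Hence $\operatorname{ran}\binom{w(z)}I\subset\Gamma_z$ if and only if $H(z)\ge0$.

*Necessity.* Let $w$ be the transform of a solution $\sigma$. Then $H(z)$ is obtained from the positive semidefinite matrix $\big(\int\bar\varphi_j\varphi_k\,d\sigma\big)$ by adding $s_{2n}-\int x^{2n}d\sigma\ge0$ to one diagonal block. So $H(z)\ge0$.

*Sufficiency.* Suppose $H(z)\ge0$ for generic $z$. Let $\rho$ be a real polynomial of degree at most $n$, and write $\rho^2=\sum c_kx^k$. Put $s=\sum c_ks_k$ and $v=\sum c_kw_k$. Both $\rho$ and $\rho/(x-z)$ are linear combinations of the $\varphi_j$, so their Gram matrix is positive semidefinite:
$$\begin{pmatrix}s&v(z)\\v(z)^*&\operatorname{Im}v(z)/\operatorname{Im}z\end{pmatrix}\ge0.$$
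Therefore $\operatorname{Im}v(z)\ge0$, and the Cauchy–Schwarz inequality gives
$$|h^*v(z)h|\le \frac{h^*sh}{\operatorname{Im}z}\qquad(h\in\mathbb C^m).$$
So $v$ has no poles, and these bounds hold throughout $\mathbb C_+$. By (N), $v$ is the transform of a positive semidefinite measure of total mass at most $s$.

Apply this to $\rho=x^j$ and to $\rho=x^j\pm x^{j+1}$, noting that
$$4x^{2j+1}=(x^j+x^{j+1})^2-(x^j-x^{j+1})^2.$$
It follows that each $w_k$, $0\le k\le2n$, is the transform of a finite Hermitian measure $\sigma_k$, with $\sigma_0\ge0$ and $\sigma_{2n}(\mathbb R)\le s_{2n}$. Now (7) reads
$$\int\frac{d\sigma_{k+1}-x\,d\sigma_k}{x-z}=s_k-\sigma_k(\mathbb R)\qquad(0\le k<2n).$$
The right side is Hermitian. Taking imaginary parts and applying (S) entrywise gives $d\sigma_{k+1}=x\,d\sigma_k$, and then $\sigma_k(\mathbb R)=s_k$. Thus $d\sigma_k=x^kd\sigma_0$ for all $k\le2n$, and $\sigma_0$ is a solution with transform $w$. ∎

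## 5. Proof of (a) and (b)

By Lemmas 1 and 2, for generic $z$ the matrix $A(z)$ is invertible and
$$A(z)\Gamma=\Gamma_z.\tag{8}$$
All pointwise statements in this section are for generic $z$.

*Every pair gives a solution.* Let $X=\binom pq$ have the form (2). Then $\operatorname{ran}X\subset\Gamma$, so $\operatorname{ran}AX\subset\Gamma_z$. Let $D=a_{21}p+a_{22}q$ be the lower block of $AX$. If $Dh=0$, then $AXh=0$ by (5), and so $h=0$. Hence $D$ is invertible, and (1) says
$$\binom wI=AXD^{-1}.\tag{9}$$
By Lemma 3, $w\in\mathcal R(K)$.

*Every solution comes from a pair.* Let $w\in\mathcal R(K)$ and put $X=\binom pq=A^{-1}\binom wI$. Then $X$ has rank $m$, and its range lies in $\Gamma$ by Lemma 3 and (8). By (6),
$$|(p+iq)h|\ge|Xh|\qquad(h\in\mathbb C^m).$$
So $p+iq$ is invertible. Replace $X$ by the equivalent pair $iX(p+iq)^{-1}$, which still gives $w$ in (1). Now $p+iq=iI$ and $\|X\|\le1$.

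The first $\nu$ rows of $p$ vanish, so the first $\nu$ rows of $q$ are $(I_\nu,0)$. For $k\le\nu$, the $k$th column of $X$ has norm at most $1$ and contains the entry $q_{kk}=1$. Its other entries therefore vanish. Thus $X$ has the form (2). The blocks $\tilde p,\tilde q$ inherit full rank and positivity from $X$. This proves (a).

*Uniqueness.* By (9), every pair that gives $w$ is equivalent to $A^{-1}\binom wI$. Conversely, replacing $X$ by $X\Omega$ does not change (1). This proves (b). ∎

## 6. Proof of (c)

Conditions (3) say that the columns of $Q^*$ form a basis of an $F^*$-invariant complement $\mathcal D$ of $\ker K$, called a Dubovoj subspace.

*Existence.* We describe by leading coefficients the subspace that is usually built from Schur complements (compare [12]).

Let $f\in\ker K$ have last block $f_n=0$. Then $Ff\in\ker K$. Indeed, for $j<n$ the $j$th block of $KFf$ is the $(j+1)$st block of $Kf$. The last block of $KFf$ vanishes by (E), since $(f_0,\dots,f_{n-1})\in\ker K_{n-1}$.

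Consequently the spaces
$$E_j=\{f_j:\ f\in\ker K,\ f_{j+1}=\dots=f_n=0\}\subset\mathbb C^m$$
satisfy $E_0\subset\dots\subset E_n$. Filtering $\ker K$ by the position of the last nonzero block gives $\sum_j\dim E_j=\dim\ker K$. Put
$$\mathcal D=E_0^\perp\times\dots\times E_n^\perp.$$
This space has dimension $\operatorname{rank}K$. It is $F^*$-invariant because $E_{j+1}^\perp\subset E_j^\perp$. It meets $\ker K$ trivially, because the last nonzero block of a common vector would lie in some $E_j\cap E_j^\perp$. So $Q$ exists.

*The class $\mathbf W$.* This computation is as in [1]. Take any $Q$ as in (c), and put $\mathcal D=\operatorname{ran}Q^*$ and $G=Q^*(QKQ^*)^{-1}Q\ge0$. The matrix $GK$ is the identity on $\mathcal D$ and zero on $\ker K$. Hence $KGK=K$ and $GKF^*G=F^*G$. By (4),
$$G\,CJC^*G=i(F^*G-GF).$$
Put $B=JC^*(I-zF^*)^{-1}$, so that $\Theta=I-izBGC$. Then
$$\begin{aligned}\Theta J\Theta^*-J&=B\big\{-izG(I-\bar zF)+i\bar z(I-zF^*)G+i|z|^2(F^*G-GF)\big\}B^*\\&=2\operatorname{Im}z\cdot BGB^*.\end{aligned}$$
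Since $AJA^*=\Theta J\Theta^*$, we have $A\in\mathbf W$. ∎

## 7. Two remarks

**An example outside $\mathbf W$.** Let $m=n=1$ and $s_0=s_1=s_2=1$, and take the Moore–Penrose inverse $G=K/4$. Then
$$\Theta(z)=I+\frac z4\begin{pmatrix}1&1\\-1-z&-1-z\end{pmatrix},\qquad\det\Theta(z)=1-\frac{z^2}4.$$
So $\Theta$ is singular at $\pm2$ and is not in $\mathbf W$. Here $Y_0$ is spanned by $\binom11$, and
$$\Theta(z)\binom11=\frac{2+z}2\binom1{1-z}.$$
The theorem gives $w=1/(1-z)$, the transform of the unique solution $\delta_1$.

**The lower half-plane.** In [1], pairs are defined on $\mathbb C\setminus\mathbb R$, with no condition linking the two half-planes, while $\mathcal R(K)$ consists of functions on $\mathbb C_+$. Working on $\mathbb C_+$ loses nothing, since every pair (2) can be continued to $\mathbb C_-$ by $\{0,I\}$. If (1) is also read on $\mathbb C_-$, the proofs of (5), of the invertibility of $D$ and of (b) apply there after reversing the inequalities that define the cones.

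## References

1. V. Bolotnikov, *On degenerate Hamburger moment problem and extensions of positive semidefinite Hankel block matrices*, arXiv:0812.4567. Corrected version of Integral Equations Operator Theory 25 (1996), 253–276.
2. I. V. Kovalishina, *Analytic theory of a class of interpolation problems*, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 455–497.
3. V. K. Dubovoj, *Indefinite metric in Schur's interpolation problem for analytic functions, IV*, Teor. Funktsii Funktsional. Anal. i Prilozhen. 42 (1984).
4. Yu. M. Dyukarev, B. Fritzsche, B. Kirstein, C. Mädler, H. C. Thiele, *On distinguished solutions of truncated matricial Hamburger moment problems*, Complex Anal. Oper. Theory 3 (2009), 759–834.
5. B. Fritzsche, B. Kirstein, C. Mädler, *An application of the Schur complement to truncated matricial power moment problems*, arXiv:1712.06864.
6. G.-N. Chen, Y.-J. Hu, *The truncated Hamburger matrix moment problems in the nondegenerate and degenerate cases, and matrix continued fractions*, Linear Algebra Appl. 277 (1998), 199–236.
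7. B. Fritzsche, B. Kirstein, C. Mädler, *On a simultaneous approach to the even and odd truncated matricial Hamburger moment problems*, arXiv:1207.6907.
8. B. Fritzsche, B. Kirstein, S. Kley, C. Mädler, *The Weyl matrix balls corresponding to the matricial truncated Hamburger moment problem*, arXiv:2109.11900.
9. V. Derkach, *Abstract interpolation problem in Nevanlinna classes*, arXiv:0710.5234.
10. S. M. Zagorodnyuk, *A description of all solutions of the matrix Hamburger moment problem in a general case*, Methods Funct. Anal. Topology 16 (2010), 271–288.
11. N. I. Akhiezer, *The Classical Moment Problem and Some Related Questions in Analysis*, Oliver & Boyd, 1965.
12. B. Fritzsche, B. Kirstein, C. Mädler, T. Makarevich, *A Potapov-type approach to a truncated matricial Stieltjes-type power moment problem*, arXiv:1712.08358.
13. V. Katsnelson, *On transformation of Potapov's fundamental matrix inequality*, arXiv:0706.1886.
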